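\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Q}{\mathcal Q}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\codim}{\operatorname{codim}}

\title{On $p$-adic Banach representations with a period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the irreducible admissible $p$-adic Banach representations of a $p$-adic reductive group which have a central character and a continuous linear form invariant under a symmetric subgroup. They are quotients of representations induced from finite dimensional ones, and the linear forms are sums of evaluations at fixed points. In particular, symplectic, orthogonal, unitary, Galois and trilinear periods of general linear groups exist only on finite dimensional representations. The main theorem holds for arbitrary $p$-adic Lie groups, and also in characteristic $p$.
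\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a $p$-adic Lie group and $H$ a closed subgroup, with Lie algebras $\g$ and $\h$ over $\Qp$. Let $C$ be a finite extension of $\Qp$ or a field of characteristic $p$. By an admissible representation $\Pi$ of $G$ we mean an admissible Banach representation over $C$ (not necessarily unitary) in the first case, and an admissible smooth representation in the second. A period of $\Pi$ is a continuous linear form on which $H$ acts by a character. More generally, call a continuous linear form \emph{$\h$-finite} if it lies in a finite dimensional space of such forms which is stable under a compact subgroup with Lie algebra $\h$. This paper describes the $\h$-finite forms for a class of subgroups which includes all symmetric subgroups of reductive groups.

For complex representations, periods are the subject of the relative Langlands program \cite{SV}, and they are plentiful. For instance, Offen and Sayag \cite{OS} construct symplectic periods on a large family of unitary representations of $\GL_{2n}(F)$, where $F$ is a finite extension of $\Qp$.

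For the representations of the $p$-adic Langlands program, the work known to us is concentrated on $\GL_2$. The restriction from $\GL_2(\Qp)$ to a torus was studied by Morra \cite{Mo} in characteristic $p$, and by Dospinescu \cite{Dos} for the locally analytic vectors of Banach representations. Chen and Wang \cite{CW} study homological branching laws for the tori of $\GL_2(F)$ with both kinds of coefficients; see also \cite{WY}. The problem of trilinear forms on modular representations was proposed by Harris (see \cite{Zh}). It has the following answer for $\GL_2(\Qp)$, and the group $\GL_2(F)$ is considered in \cite{LWY}.

\begin{theorem}[{\bf Fan}, \cite{Fan}]\label{fan}
Let $\pi_1,\dots,\pi_m$ be infinite dimensional irreducible admissible representations of $\GL_2(\Qp)$ over $\overline{\mathbb F}_p$. Then $\pi_1\otimes\cdots\otimes\pi_m$ has no non-zero invariant linear form.
\end{theorem}

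In higher rank there is the following result, which is the case $\h=\g$.

\begin{theorem}[{\bf Kohlhaase}, \cite{Ko}; {\bf Abe, Henniart, Vign\'eras}, \cite{AHV}]
An irreducible admissible $\overline{\mathbb F}_p$-representation of a connected reductive $p$-adic group with non-zero smooth dual is finite dimensional.
\end{theorem}

One would like to know what happens for other pairs $(G,H)$, especially for Banach representations. We answer this under the following condition:
\begin{equation}\tag{$*$}
\text{the $\h$-module $\g/\h$ has no non-zero trivial subquotient.}
\end{equation}
For a closed cocompact subgroup $S$ of $G$ and a finite dimensional continuous representation $\sigma$ of $S$, let $\Ind_S^G\sigma$ be the space of continuous functions $f:G\to\sigma$ with $f(gs)=s^{-1}f(g)$. We write $\dim\Pi$ for the Gelfand--Kirillov dimension, recalled in Section \ref{factors}.

\begin{theorem}\label{main}
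Assume $(*)$. Let $\Pi$ be an irreducible admissible representation of $G$ with a non-zero $\h$-finite form. Then there exist a closed cocompact subgroup $S$ of $G$, a finite dimensional irreducible representation $\sigma$ of $S$ and a surjection
$$\Ind_S^G\sigma\longrightarrow\Pi$$
with the following properties.\\
1) The Lie algebra of $S$ contains $\h$ and is its own normalizer, and $\dim\Pi=\dim G/S$.\\
2) Only finitely many points $g_1S,\dots,g_lS$ of $G/S$ are fixed by $\h$.\\
3) The $\h$-finite forms on $\Pi$ are exactly the forms $f\mapsto\sum_i\langle e_i,f(g_i)\rangle$, with $e_i\in\sigma^*$, which vanish on the kernel of the surjection.
\end{theorem}

We turn to reductive groups. By restriction of scalars there is no loss in working over $\Qp$. Let $\mathbf H\subset\mathbf G$ be connected reductive $\Qp$-groups, $H\subset G$ their groups of points, and $\z$ the centre of $\g$.

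\begin{theorem}\label{reductive}
Assume that the centralizer of $\h$ in $\g$ lies in $\h+\z$. This holds for all symmetric subgroups and all maximal tori. Let $\Pi$ be an admissible representation of $G$ with a central character and a non-zero $\h$-finite form $\lambda$.\\
1) If $\Pi$ is irreducible, the conclusions of Theorem \ref{main} hold. If moreover $\mathbf G$ is quasi-split, $S$ is a parabolic subgroup containing $H$.\\
2) Suppose that $\mathbf G$ has no anisotropic simple factor and that $\mathbf H$ lies in no proper parabolic $\Qp$-subgroup. Then $\lambda$ factors through a finite dimensional quotient representation of $\Pi$.
\end{theorem}

Let us indicate the method. We decompose the reduction of the dual of $\Pi$, modulo modules of smaller dimension, under smaller and smaller open subgroups. To each constituent we attach an orbit in a Grassmannian of $\g$. An $\h$-finite form forces the orbit to pass through a subspace containing $\h$, and a count of constituents shows that this subspace is a subalgebra. Modules with different orbits are disjoint. This gives a system of imprimitivity in the sense of Mackey, and hence an induced module. Finally, admissibility allows only finitely many orbits, which makes $S$ cocompact. No classification of representations is used.

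Some ingredients have precedents. The use of conjugation by high $p$-th powers, and of the growth of $g^{p^m}-1$, comes from the work of Ardakov, Wei and Zhang \cite{AWZ} and Ardakov \cite{Ar1} on ideals in Iwasawa algebras. Recognizing induction through the action of locally constant functions is in the spirit of \cite{Ar2}. Lemma \ref{linear} adapts the measuring argument of Chermak and Delgado \cite{CD}.

Section \ref{prelim} fixes notation. The orbits are constructed in Section \ref{orbits}, and the criterion for induction is proved in Section \ref{mackey}. Theorem \ref{main} is proved in Section \ref{general} and Theorem \ref{reductive}, with examples, in Section \ref{red}. Section \ref{conj} states a conjecture for the subgroups not treated here.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}
If $C$ is $p$-adic, let $\mathcal O$ be its ring of integers, $\varpi$ a uniformizer and $k$ the residue field. If $C$ has characteristic $p$, put $\mathcal O=k=C$ and $\varpi=0$. For a compact subgroup $K$ of $G$ put
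$$\Lambda(K)=\mathcal O[[K]],\qquad R(K)=C\otimes_{\mathcal O}\Lambda(K).$$
These rings are noetherian. For $K$ open, the continuous dual $\Pi\mapsto\Pi^*$ is an anti-equivalence from admissible representations of $G$ to finitely generated $R(K)$-modules with a compatible action of $G$. Quotients of $\Pi$ correspond to $G$-stable submodules of $\Pi^*$. See Theorem 3.5 of \cite{ST} and Section 1 of \cite{Ko}. Irreducible always means topologically irreducible.

Let $r=\dim\g$. We write $gY$ for ${\rm Ad}(g)Y$. The normalizer in $\g$ of a subspace $\fa$ is denoted by $\n(\fa)$.

\subsection{Preliminaries on Iwasawa algebras}
Fix a small lattice $\g_0\subset\g$ with $[\g_0,\g_0]\subset p^2\g_0$, so that $K_a=\exp(p^a\g_0)$ is a uniform open subgroup of $G$ for every $a\geq0$. Then $K_a$ is normal in $K_0$, $[K_a,K_b]\subset K_{a+b}$, and $K_a$ acts trivially on $\g_0/p^a\g_0$. Put
$$\Lambda_a=\Lambda(K_a),\qquad R_a=R(K_a),\qquad \Omega_a=k[[K_a]],$$
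and let $\m_a$ be the maximal ideal of $\Omega_a$. Modules are finitely generated unless we say otherwise.

Let $Y_1,\dots,Y_r$ be a basis of $\g_0$. The graded ring of $\Omega_a$ for the $\m_a$-adic filtration is the polynomial ring on the symbols of $b_i=\exp(p^aY_i)-1$ (Theorem 7.24 of \cite{DDMS}). Consequently the Artin--Rees lemma holds for $\m_a$ (Chapter II of \cite{LvO}). For $n\geq a$ and $q=p^{n-a}$, the ideal $\Omega_a\m_n$ is two-sided and generated by the $b_i^q$. Considering monomials in the $b_i$ we get
\begin{equation}\label{compare}
\m_a^{q(j+r)}\subset\Omega_a\m_n^j\subset\m_a^{qj}\qquad(j\geq0).
\end{equation}

\subsection{Preliminaries on dimension and factors}\label{factors}
For a non-zero $\Omega_a$-module $W$, the function $j\mapsto\dim_kW/\m_a^jW$ is eventually a polynomial. Its degree is denoted by $\dim W$, and we put $\dim 0=-\infty$. By \eqref{compare}, the $k$-dimension of the coinvariants $W_{K_n}$ lies between two positive multiples of $p^{n\dim W}$. So $\dim W$ is unchanged by restriction to open subgroups and by conjugation in $G$.

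From now on we fix an integer $d\geq 0$ and consider modules of dimension at most $d$. A module is \emph{small} if its dimension is less than $d$, and \emph{pure} if it has no non-zero small submodule. A pure module stays pure on restriction to an open subgroup. Let $\Q_a$ be the quotient of the category of $\Omega_a$-modules of dimension at most $d$ by the small ones. A module \emph{represents} an object of $\Q_a$ if it is isomorphic to that object in $\Q_a$.

Let $e_a(W)/d!$ be the coefficient of $j^d$ in the polynomial above. Then $e_a$ is additive, and $e_a(W)$ is a positive integer unless $W$ is small. Hence $W$ has length at most $e_a(W)$ in $\Q_a$. By \eqref{compare}, $e_n(W)=p^{(n-a)d}e_a(W)$. The group $K_0$ acts on $\Q_a$ by conjugation.

\begin{lemma}[{\bf Clifford}]\label{clifford}
Let $c$ be a simple object of $\Q_a$ and $n\geq a$. The restriction of $c$ to $\Q_n$ is semisimple. Its simple summands form one $K_a$-orbit of isomorphism classes, and the size of this orbit is $O(p^{nd})$ as $n\to\infty$.
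\end{lemma}
\begin{proof}
Let $W$ represent $c$, and let $W'$ be an $\Omega_n$-submodule which is simple in $\Q_n$. The $\Omega_a$-submodule $\sum_{g\in K_a/K_n}gW'$ is not small, so the quotient of $W$ by it is small. The size of the orbit is at most $e_n(W)$.
\end{proof}

Let $M$ be an $R_a$-module and $M_0$ a lattice in it, that is, a finitely generated $\Lambda_a$-submodule spanning $M$ over $C$. Put $\dim M=\dim M_0/\varpi M_0$, and $\dim\Pi=\dim\Pi^*$. The \emph{factors} of $M$ are the composition factors of $M_0/\varpi M_0$ in $\Q_a$, counted with multiplicity. For $n\geq a$, its factors \emph{at level $n$} are those of its restriction to $R_n$.

These notions do not depend on $M_0$. Indeed it suffices to compare lattices with $\varpi M_0\subset M_1\subset M_0$, and then both reductions are glued from $M_0/M_1$ and $M_1/\varpi M_0$. Factors are additive in short exact sequences, as one sees by intersecting a lattice with the submodule. A module is small if and only if it has no factors.

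Finally, a vector in an $R_a$-module is \emph{$\h$-finite} if it lies in a finite dimensional subspace $V$ stable under a closed subgroup $H_0\subset K_a$ with Lie algebra $\h$. The action of $H_0$ on $V$ is continuous. So $V$ has an $H_0$-stable $\mathcal O$-lattice $V_0$, and an open subgroup of $H_0$ acts trivially on $V_0/\varpi V_0$.

\section{Orbits in the Grassmannian of $\g$}\label{orbits}

For an $\Omega_a$-module $W$, let $L(W)$ be the set of $Y\in\g$ for which there is a constant $t\geq0$ such that
$$(\exp(p^mY)-1)W\subset\m_a^{p^{m-a}-t}\,W\quad\text{for all large }m.$$

\begin{lemma}\label{L}
1) $L(W)$ is a $\Zp$-submodule of $\g$ containing $\g_0$.\\
2) $L(W)\subset L(W')$ if $W'$ is a subquotient of $W$, and $L(W_1\oplus W_2)=L(W_1)\cap L(W_2)$.\\
3) $L(W)$ is unchanged by restriction to $\Omega_n$ for $n\geq a$.\\
4) $L(gW)=gL(W)$ for $g\in K_0$.
\end{lemma}
\begin{proof}
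The elements of $K_a$ acting trivially on $W/\m_a^{p^{m-a}-t}W$ form a closed subgroup. It contains $K_m$ by \eqref{compare}. The Campbell--Hausdorff formula gives
$$\exp(p^m(Y+Y'))\in\exp(p^mY)\exp(p^mY')K_m$$
for large $m$. This proves 1). In 2), the case of a submodule is the Artin--Rees lemma and the rest is clear. Part 3) follows from \eqref{compare}, and 4) is transport of structure.
\end{proof}

For a simple object $c$ of $\Q_a$, let $L(c)$ be the union of the $L(W)$ over all $W$ representing $c$. Any two representatives have a common subquotient which is again a representative. So the union is directed, and $L(c)$ is a $\Zp$-module. If $c$ is a composition factor of $W$, then $L(W)\subset L(c)$.

\begin{lemma}\label{precision}
Let $c$ be simple in $\Q_a$ and let $c'$ be a simple summand of its restriction to $\Q_n$. Then
$$L(c')\cap p^{-a}\g_0\subset L(c)\subset L(c').$$
\end{lemma}
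\begin{proof}
The second inclusion follows from Lemma \ref{L}. For the first, let $Y\in L(W')\cap p^{-a}\g_0$, where $W'$ represents $c'$. For $g\in K_a$ we have $g^{-1}Y-Y\in\g_0$, and hence $Y\in L(gW')$.

Let $W$ be a pure representative of $c$. By Lemma \ref{clifford}, $W$ is isomorphic in $\Q_n$ to a finite direct sum of modules $gW'$. So there is an $\Omega_n$-submodule $T\subset W$, with $W/T$ small, which embeds in a quotient of this sum. Thus $Y\in L(T)$. The $\Omega_a$-module $T'=\bigcap_{g\in K_a/K_n}gT$ represents $c$, and $Y\in L(T')$.
\end{proof}

Starting from $c_a=c$, choose successively a simple summand $c_{n+1}$ of the restriction of $c_n$ to $\Q_{n+1}$. Let $L$ be the increasing union of the $L(c_n)$, and let $\fa$ be the largest $\Qp$-subspace of $L$. An open $\Zp$-submodule of $\g/\fa$ containing no line is bounded. Together with Lemma \ref{precision}, this gives a constant $t$ such that
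\begin{equation}\label{shape}
\fa\subset L\subset\fa+p^{-t}\g_0,\qquad L\cap p^{-n}\g_0=L(c_n)\cap p^{-n}\g_0\quad(n\geq a).
\end{equation}

Any two sequences $(c_n)$ are conjugate under $K_a$. Indeed, if they agree up to the index $n$, then by Lemma \ref{clifford} an element of $K_n$ makes them agree up to $n+1$, and the product of these elements converges. So the orbit $K_a\fa$ in the Grassmannian of $\g$ depends only on $c$. We call it the \emph{type} of $c$. Types are compatible with conjugation by $K_0$. The summands of the restriction of $c$ to $\Q_n$ have types contained in the type of $c$.

\begin{proposition}\label{inequalities}
If $\fa$ belongs to the type of a simple object $c$ of $\Q_a$, then
$$\codim\n(\fa)\leq d\leq\codim\fa.$$
\end{proposition}
\begin{proof}
We keep the notation above and put $\fa_0=\fa\cap\g_0$. Suppose that $g\in K_a$ fixes the isomorphism class of $c_n$. By \eqref{shape} it stabilizes $L\cap p^{-n}\g_0$, which contains $p^{-n}\fa_0$. Hence
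$$g\fa_0\subset\fa+p^{n-t}\g_0.$$
By Lemma \ref{clifford}, the orbit $K_a\fa$ therefore meets only $O(p^{nd})$ residue classes modulo $p^{n-t}$ in the Grassmannian of $\g_0$. This orbit is a compact analytic submanifold of dimension $\codim\n(\fa)$. So it meets at least a positive multiple of $p^{n\codim\n(\fa)}$ such classes. This gives the first inequality.

Choose the basis of $\g_0$ so that $Y_1,\dots,Y_s$ is a basis of $\fa_0$. For large $n$ there is a representative $W$ of $c_n$ with $p^{-1}Y_j\in L(W)$ for all $j\leq s$. Put $b_j=\exp(p^nY_j)-1$. Then, for some constant $t'$ and all large $i$,
$$b_j^{p^i}W\subset\m_n^{p^{i+1}-t'}W\subset\m_n^{p^i+1}W.$$
The graded module of $W$ is generated in degree $0$ over a commutative ring. So it is killed by a power of the symbol of $b_j$, for each $j\leq s$. Hence $d=\dim W\leq r-s$.
\end{proof}

The next proposition holds for an arbitrary subalgebra $\h$.

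\begin{proposition}\label{contains}
Let $M=R_aV$, where $V$ is finite dimensional and stable under a closed subgroup of $K_a$ with Lie algebra $\h$. Then the type of every factor of $M$ has a member which contains $\h$.
\end{proposition}
\begin{proof}
Choose an $\mathcal O$-lattice $V_0$ in $V$ and a lattice $\h_0$ in $\h$, contained in $p^a\g_0$, such that $\exp(\h_0)$ stabilizes $V_0$ and acts trivially on $V_0/\varpi V_0$. For $n\geq a$ put $W_n=\Lambda_nV_0/\varpi\Lambda_nV_0$.

Let $X\in\h_0$, $m\geq2n$ and $h=\exp(p^{m-n}X)$. Then $h$ lies in $K_n$ and centralizes $K_n/K_m$. For $x\in\Omega_n$ and $v$ in the image of $V_0$, we get
$$(h-1)xv=(hxh^{-1}-x)v\in\Omega_n\m_mW_n\subset\m_n^{p^{m-n}}W_n.$$
Thus $p^{-n}\h_0\subset L(W_n)$.

Let $c$ be a factor of $M$, and let $(c_n)$, $L$, $\fa$ and $t$ be as in \eqref{shape}. Since $M=\sum_{g\in K_a/K_n}gR_nV$, there is $g_n\in K_a$ such that $g_nc_n$ is a composition factor of $W_n$. Hence $p^{-n}\h_0\subset g_nL$, and so
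$$\h_0\subset g_n\fa+p^{n-t}\g_0.$$
If $g$ is a limit point of the $g_n$, then $\h\subset g\fa$.
\end{proof}

Condition $(*)$ enters only through the following lemma.

\begin{lemma}\label{linear}
Assume $(*)$. For a subspace $\fa\supset\h$ put $\fa^\sharp=\{Z\in\g:[\h,Z]\subset\fa\}$. Then $\dim\fa^\sharp\leq\dim\fa$.
\end{lemma}
\begin{proof}
Let $U\subset(\g/\h)^*$ be the annihilator of $\fa/\h$. The annihilator of $\fa^\sharp/\h$ is then $\h U$, the span of the vectors $Xu$ with $X\in\h$ and $u\in U$. So it is enough to show that $f(U)=\dim\h U-\dim U$ is non-negative for all subspaces $U$ of $(\g/\h)^*$.

Since $\h(U+U')=\h U+\h U'$ and $\h(U\cap U')\subset\h U\cap\h U'$, we have
$$f(U+U')+f(U\cap U')\leq f(U)+f(U').$$
So the subspaces at which $f$ is minimal are closed under sums, and there is a largest one, say $U_1$. The function $f$ is invariant under $\exp({\rm ad}\,X)$ for small $X\in\h$. Hence $U_1$ is stable under these operators, and therefore under $\h$. The module $U_1/\h U_1$ is a trivial subquotient of $(\g/\h)^*$, so it vanishes by $(*)$. Thus the minimum of $f$ is $0$.
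\end{proof}

\begin{corr}\label{subalgebra}
Assume $(*)$. If a member $\fa$ of a type contains $\h$, then $\fa$ is a subalgebra of codimension $d$ and $\n(\fa)=\fa$. Each type has only finitely many such members.
\end{corr}
\begin{proof}
Clearly $\n(\fa)\subset\fa^\sharp$. By Proposition \ref{inequalities} and Lemma \ref{linear},
$$\dim\fa\leq r-d\leq\dim\n(\fa)\leq\dim\fa^\sharp\leq\dim\fa.$$
So equality holds throughout, and $\n(\fa)=\fa^\sharp\supset\h$. Thus $[\h,\fa]\subset\fa$, which means that $\fa\subset\fa^\sharp$. We conclude that $\fa=\fa^\sharp=\n(\fa)$.

Near $\fa$, the type is parametrized by $Z\mapsto\exp(Z)\fa$, with $Z$ near $0$ in a complement of $\fa$. The members containing $\h$ are the zeros of the map
$$Z\longmapsto\big(X\mapsto\exp(-{\rm ad}\,Z)X \bmod\fa\big)\in{\rm Hom}(\h,\g/\fa).$$
Its derivative at $0$ is injective, because $\fa^\sharp=\fa$. So these members are isolated. They form a closed subset of a compact set, and hence are finite in number.
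\end{proof}

\section{Disjointness and Mackey theory}\label{mackey}

In this section $\fa$ is a subalgebra of codimension $d$ with $\n(\fa)=\fa$. We fix $b\geq0$ and let $A$ be the stabilizer of $\fa$ in $K_b$. Its Lie algebra is $\fa$.

\begin{lemma}\label{one type}
Let $V$ be a finite dimensional subspace of an $R_b$-module which is stable under an open subgroup of $A$. For every $n\geq b$, all factors of $R_nV$ have type $K_n\fa$.
\end{lemma}
\begin{proof}
By Proposition \ref{contains} the type has a member containing $\fa$. By Proposition \ref{inequalities} this member has codimension at least $d$, so it is $\fa$.
\end{proof}

\begin{proposition}\label{induction}
Let $N=R_bV$ with $V$ finite dimensional. Assume the following.\\
a) Every non-zero submodule of $N$ has a factor of type $K_b\fa$.\\
b) For $n\geq b$, every factor of $R_nV$ whose type is contained in $K_b\fa$ has type $K_n\fa$.\\
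Then $V'=R(A)V$ is finite dimensional, and the natural map
$$R_b\otimes_{R(A)}V'\longrightarrow N$$
is an isomorphism. Moreover $N$ has at least $\dim_CV'$ factors.
\end{proposition}
\begin{proof}
We first show that, for every $n\geq b$,
\begin{equation}\label{direct}
N=\bigoplus_{g\in K_b/K_nA}gR(K_nA)V.
\end{equation}
Call a factor at level $n$ relevant if its type is contained in $K_b\fa$. The module $R(K_nA)V$ is a finite sum of translates of $R_nV$ by elements of $A$. So by b), the relevant factors of the summand indexed by $g$ have type $K_ng\fa$. These orbits are distinct for distinct cosets. Hence the intersection $T$ of one summand with the sum of the others has no relevant factor. Neither has $R_bT$, which is a finite sum of translates of $T$. Thus $R_bT$ has no factor of type $K_b\fa$, and $T=0$ by a). This proves \eqref{direct}.

Let $V_0$ be an $\mathcal O$-lattice in $V$, and put $N_0=\Lambda_bV_0$ and $V_0'=\Lambda(A)V_0$. By \eqref{direct}, $N_0$ is the direct sum of the modules $g\Lambda(K_nA)V_0$. Denote by $^\vee$ the Pontryagin dual if $C$ is $p$-adic, and the continuous $k$-linear dual otherwise. The dual of the surjection $\Lambda_b\otimes_{\Lambda(A)}V_0'\to N_0$ is the map
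$$N_0^\vee\longrightarrow\Ind_A^{K_b}(V_0')^\vee,\qquad\phi\longmapsto\big(g\mapsto\phi(g\,\cdot)|_{V_0'}\big),$$
whose target consists of locally constant functions.

By the direct sum decomposition, the image of this map is stable under multiplication by the characteristic functions of the cosets $gK_nA$. Evaluation at any $g$ maps the image onto $(V_0')^\vee$, because $gV_0'$ is a closed $\mathcal O$-submodule of $N_0$. So any function in the target agrees on $gK_nA$, for $n$ large, with a function in the image. By compactness of $K_b$ the map is surjective. Hence $\Lambda_b\otimes_{\Lambda(A)}V_0'\cong N_0$, which gives the stated isomorphism.

Put $\overline V=V_0'/\varpi V_0'$. The $K_n$-coinvariants of $N_0/\varpi N_0$ have $k$-dimension
$$[K_b:K_nA]\cdot\dim_k\overline V_{A\cap K_n}.$$
This is $O(p^{nd})$, while the index is at least a positive multiple of $p^{nd}$. So $\overline V$ is finite dimensional, and by Nakayama's lemma so is $V'$. As $A$ is a pro-$p$ group, $\overline V$ is glued from trivial characters. Since induction is exact, $N_0/\varpi N_0$ is glued from $\dim_CV'$ copies of $k[[K_b/A]]$. Each of them has dimension $d$, which gives the last assertion.
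\end{proof}

\section{Analysis in the general case: proof of Theorem \ref{main}}\label{general}

Let $M$ be the dual of an admissible representation of $G$, and assume that $M$ is pure of dimension $d$. We first enlarge $M$ by Gabriel's localization. Inside an injective hull of the $R_0$-module $M$, let $\widetilde M$ be the union of the finitely generated submodules $T\supset M$ with $T/M$ small. The module $\widetilde M$ need not be finitely generated. It has the following properties.
\begin{enumerate}
\item[(i)] It has no non-zero small submodule.
\item[(ii)] Every finitely generated submodule of $\widetilde M/M$ is small.
\item[(iii)] If $N\subset N'$ and $N'/N$ is small, every homomorphism $N\to\widetilde M$ extends uniquely to $N'$.
\end{enumerate}
Property (i) holds because $M$ is pure and essential in its hull, and (ii) is clear. For (iii), extend the homomorphism to a map into the hull. Its image lies in $\widetilde M$ by construction, and the extension is unique by (i).

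These properties persist over $R(K)$ for every open subgroup $K\subset K_0$. For (iii) this follows from Frobenius reciprocity, since induction from $K$ to $K_0$ is exact and preserves dimension. An element $g\in G$ acts on $M$ by a map which is semilinear over $R(K_0\cap g^{-1}K_0g)$. By (ii) and (iii) this map extends uniquely to $\widetilde M$. The uniqueness shows that we obtain an action of $G$ on $\widetilde M$, compatible with the module structure.

By (ii), the factors of a finitely generated submodule of $\widetilde M$ occur among those of $M$, with at most the same multiplicities. For a subalgebra $\fa$, let $E(\fa)$ be the space of $\fa$-finite vectors in $\widetilde M$. Clearly $gE(\fa)=E(g\fa)$ for $g\in G$.

\begin{proposition}\label{decomposition}
Assume $(*)$. Let $\fa_1,\dots,\fa_s$ be the subspaces which contain $\h$ and belong to the type of a factor of the $R_0$-module $M$. Then every $\h$-finite vector of $M$ lies in $\sum_iE(\fa_i)$.
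\end{proposition}
\begin{proof}
By Corollary \ref{subalgebra} the list is indeed finite, and each $\fa_i$ is a subalgebra of codimension $d$ equal to its normalizer. Choose $b$ so large that the orbits $K_b\fa_i$ are pairwise disjoint, and let $A_i$ be the stabilizer of $\fa_i$ in $K_b$.

Let $V\subset M$ be a finite dimensional subspace stable under a closed subgroup of $K_b$ with Lie algebra $\h$. Let $n\geq b$. The type of a factor of $R_nV$ is contained in the type of a factor of the $R_0$-module $M$. So by Proposition \ref{contains} it is $K_n\fa_i$ for some $i$.

Put $N=R_bV$. Let $N_i$ be its largest submodule with no factor of type $K_b\fa_i$, and put $I_i=N/N_i$. The module $I_i$, with the image of $V$, satisfies the hypotheses of Proposition \ref{induction} for $\fa_i$. Here a) holds by the maximality of $N_i$, and b) by the preceding paragraph. So the image of $V$ lies in a finite dimensional $A_i$-stable subspace $V_i$ of $I_i$. By Lemma \ref{one type}, all factors of $I_i=R_bV_i$ have type $K_b\fa_i$. They are therefore exactly the factors of $N$ of that type.

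Consider the diagonal map $N\to\bigoplus_iI_i$. Its kernel has no factors, so it vanishes since $M$ is pure. Both sides have the same factors, so its cokernel is small. By (iii), the inclusion of $N$ in $\widetilde M$ extends to $\bigoplus_iI_i$. The extension maps $V_i$ into $E(\fa_i)$. Hence $V\subset\sum_iE(\fa_i)$.
\end{proof}

\begin{proposition}\label{global}
Let $\s$ be a subalgebra of codimension $d$ with $\n(\s)=\s$ and $E(\s)\neq0$. Let $S$ be its normalizer in $G$. Then $G/S$ is compact and $E(\s)$ is finite dimensional. Let $\sigma$ be the representation of $S$ dual to $E(\s)$. Then
$$J=\sum_{g\in G}R_0\,gE(\s)$$
is a $G$-stable submodule of $\widetilde M$ isomorphic to $(\Ind_S^G\sigma)^*$. The types of its factors lie in the orbit $G\s$.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_m$ lie in distinct double cosets in $K_0\backslash G/S$. Put $\s_j=x_j\s$ and $A_j=K_0\cap x_jSx_j^{-1}$. Since $A_j$ is compact with Lie algebra $\s_j$, the space $E(\s_j)$ is the union of its finite dimensional $A_j$-stable subspaces. Let $V_j\neq0$ be one of them.

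By Lemma \ref{one type} and (i), Proposition \ref{induction} applies to $R_0V_j$ with $b=0$. So
$$R_0V_j\cong R_0\otimes_{R(A_j)}V_j,$$
and this module has at least $\dim_CV_j$ factors, all of type $K_0\s_j$. These types are distinct. So the sum of the $R_0V_j$ is direct, by (i). It follows that $\sum_j\dim_CV_j$ is at most the number of factors of $M$.

This bound does not depend on $m$ or on the $V_j$. Hence $K_0\backslash G/S$ is finite and $E(\s)$ is finite dimensional. In particular $G/S$ is compact. Taking for the $x_j$ a full set of representatives, we get
$$J\cong\bigoplus_jR_0\otimes_{R(A_j)}x_jE(\s).$$
The right hand side is the Mackey decomposition of $(\Ind_S^G\sigma)^*$ under $K_0$. The resulting isomorphism sends the form $\delta_{g,e}:f\mapsto\langle e,f(g)\rangle$ to $ge$, for $g\in G$ and $e\in E(\s)$. We have $g'\delta_{g,e}=\delta_{g'g,e}$, and these forms generate $(\Ind_S^G\sigma)^*$ over $R(K)$ for every open $K\subset K_0$. So $J$ is $G$-stable and the isomorphism is $G$-equivariant.
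\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=\Pi^*$ and $d=\dim M$. The largest small submodule of $M$ does not depend on the open subgroup, so it is $G$-stable. As $\Pi$ is irreducible, $M$ is pure.

By Proposition \ref{decomposition}, some $E(\fa_i)$ is non-zero. Apply Proposition \ref{global} to $\s=\fa_i$, which contains $\h$. The intersection $M\cap J$ is $G$-stable, and it is non-zero by (i) and (ii). So $M\subset J$, and dually $\Pi$ is a quotient of $\Ind_S^G\sigma$. Also $d=\codim\s=\dim G/S$. This proves 1).

Let $E'$ be a non-zero $S$-stable subspace of $E(\s)$, and let $J'\subset J$ be the submodule generated by its $G$-translates. The same argument gives $M\subset J'$, so $J/J'$ is small. But $J/J'$ is dual to $\Ind_S^G(E(\s)/E')^*$, which has dimension $d$ unless it is zero. Hence $E'=E(\s)$, and $\sigma$ is irreducible.

The point $gS$ is fixed by $\h$ if and only if $\h\subset g\s$. Since $J/M$ is small, $J$ and $M$ have the same factors. By the proof of Proposition \ref{global}, their types are exactly the $K_0$-orbits in $G\s$. So the fixed points correspond to the subalgebras $\fa_1,\dots,\fa_s$ of Proposition \ref{decomposition}. This proves 2).

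If $\fa_i=g_i\s$, then $E(\fa_i)$ consists of the forms $\delta_{g_i,e}$. So by Proposition \ref{decomposition}, every $\h$-finite form on $\Pi$ has the shape given in 3). Conversely, all forms of this shape are $\h$-finite.
\end{proof}

The two propositions also give information about reducible representations.

\begin{corr}\label{reducible}
Assume $(*)$. Let $\lambda$ be a non-zero $\h$-finite form on an admissible representation $\Pi$, and let $\Pi_\lambda$ be the smallest quotient representation through which it factors. Then $\dim\Pi_\lambda=\codim\s$ for a subalgebra $\s=\n(\s)$ containing $\h$ whose normalizer in $G$ is cocompact.
\end{corr}
\begin{proof}
The dual of $\Pi_\lambda$ is the submodule of $\Pi^*$ generated by the $G$-translates of $\lambda$. Let $d$ be its dimension and $M$ its quotient by its largest small submodule. Then $M$ is pure, and the image of $\lambda$ in $M$ is non-zero. Apply Propositions \ref{decomposition} and \ref{global}.
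\end{proof}

\section{Analysis in the reductive case: proof of Theorem \ref{reductive}}\label{red}

Let $\mathbf G$ be a connected reductive $\Qp$-group. We need to know the subgroups $S$ which can occur.

\begin{lemma}\label{cocompact}
Let $\s=\n(\s)$ be a subalgebra of $\g$ whose normalizer $S$ in $G$ is cocompact.\\
1) If $\mathbf G$ is quasi-split, then $S$ is a parabolic subgroup.\\
2) If $\mathbf G$ has no anisotropic simple factor, then either $\s=\g$, or $\s$ lies in the Lie algebra of a proper parabolic $\Qp$-subgroup.
\end{lemma}
\begin{proof}
The normalizer $\mathbf S$ of $\s$ in $\mathbf G$ is a $\Qp$-subgroup with Lie algebra $\s$, and $S=\mathbf S(\Qp)$. A $\Qp$-subgroup whose group of points is cocompact contains a maximal connected subgroup trigonalizable over $\Qp$ (Proposition 9.3 of \cite{BT1}). So $\mathbf S^\circ$ contains a maximal split torus $\mathbf A$ and the unipotent radical of a minimal parabolic subgroup containing $\mathbf A$.

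If $\mathbf G$ is quasi-split, this radical is a maximal unipotent subgroup. The normalizer of a subgroup containing a maximal unipotent subgroup is parabolic (Section 2 of \cite{Kn}). The normalizer of $\mathbf S^\circ$ is $\mathbf S$, so we get 1).

If $\mathbf S^\circ$ is not reductive, it lies in a proper parabolic $\Qp$-subgroup (Proposition 3.1 of \cite{BT2}). If it is reductive, opposite weights of $\mathbf A$ have the same multiplicity in $\s$. So $\s$ contains all the relative root spaces of $\g$, and these generate $[\g,\g]$ when there is no anisotropic simple factor. Finally $\z\subset\n(\s)=\s$. This proves 2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive}]
The hypothesis on the centralizer is clear for maximal tori. For a symmetric subgroup we may assume that $\g$ is semisimple. Write $\g=\h\oplus\mathfrak p$ for the eigenspaces of the involution, and let $X\in\mathfrak p$ centralize $\h$. Then $[X,\mathfrak p]$ lies in $\h$ and is orthogonal to $\h$ for the Killing form. So $[X,\mathfrak p]=0$, and $X=0$.

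Since $\g$ is a semisimple $\h$-module, the hypothesis says that $\h+\z$ satisfies $(*)$. Since $\Pi$ has a central character, its $\h$-finite forms are $(\h+\z)$-finite. So 1) follows from Theorem \ref{main} and Lemma \ref{cocompact}. In the situation of 2), Corollary \ref{reducible} and Lemma \ref{cocompact} give $\dim\Pi_\lambda=0$. This means that $\Pi_\lambda$ is finite dimensional over $C$.
\end{proof}

We list some cases. Here $F$ is a finite extension of $\Qp$ and $F'$ is a quadratic extension of $F$. All representations are assumed to have central characters.

\medskip
\noindent{\bf Case 1: Symplectic, orthogonal, unitary and Galois periods.}
Part 2) of the theorem applies to the subgroups ${\rm Sp}_{2n}(F)$ and $\GL_n(F')$ of $\GL_{2n}(F)$, to ${\rm SO}_n(F)\subset\GL_n(F)$ for $n\geq3$, and to the subgroups ${\rm U}_n(F)$ and $\GL_n(F)$ of $\GL_n(F')$. So no infinite dimensional irreducible admissible representation has such a period.

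Now let $C$ be $p$-adic, and let $\pi$ be an infinite dimensional irreducible smooth representation over $C$ with a non-zero period for one of these subgroups. Then the period is discontinuous for every norm whose completion is an admissible Banach representation. Indeed, a finite dimensional quotient of the completion would be a quotient of $\pi$.

\medskip
\noindent{\bf Case 2: Multilinear forms and Gan--Gross--Prasad periods.}
Let $\mathbf G$ have no anisotropic simple factor. Part 2) applies to the diagonal subgroup of $\mathbf G^m$ and to the completed tensor product of admissible representations $\Pi_1,\dots,\Pi_m$. So if one $\Pi_i$ is irreducible and infinite dimensional, there is no non-zero continuous multilinear form on $\Pi_1\times\cdots\times\Pi_m$ invariant under an open subgroup of $G$. This contains Theorem \ref{fan}. Part 2) also applies to the diagonal subgroups of the quasi-split groups ${\rm SO}_n\times{\rm SO}_{n+1}$ and ${\rm U}_n\times{\rm U}_{n+1}$ for $n\geq3$.

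\medskip
\noindent{\bf Case 3: Linear periods.}
Let $H=\GL_a(F)\times\GL_b(F)$ in $G=\GL_{a+b}(F)$. By part 1), an infinite dimensional irreducible admissible representation with a period is a quotient of $\Ind_P^G\sigma$. Here $P$ is one of the two parabolic subgroups with Levi factor $H$, and $\sigma$ is finite dimensional. Its Gelfand--Kirillov dimension is $ab[F:\Qp]$. An example is the continuous Steinberg representation of $\GL_2(F)$, with the period $f\mapsto f(0)-f(\infty)$. Neither of the two evaluations is defined on the Steinberg representation itself, which is why the module $\widetilde M$ was needed.

\section{A conjecture for arbitrary subgroups}\label{conj}

Theorem \ref{main} does not cover subgroups such as unipotent radicals, and it is false for them. Indeed, a representation induced from an infinite dimensional representation of a Levi subgroup has an infinite dimensional space of forms invariant under the unipotent radical. We expect parabolic induction to be the only source of periods, but we do not prove this.

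\begin{conjecture}
Let $\mathbf G$ be an isotropic $\Qp$-simple group and $\h$ a non-zero subalgebra of $\g$. An irreducible admissible Banach representation of $G$ with a non-zero $\h$-finite form is a subquotient of a representation induced from an admissible representation of a proper parabolic subgroup.
\end{conjecture}

\end{document}
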